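# A short proof of Hölder estimates for $\bar\partial$ on products of planar domains, with no loss of regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pan and Zhang proved that on a product of planar domains with $C^{k+1,\alpha}$ boundaries, the equation $\bar\partial u=f$ for a closed $(p,q)$-form $f\in C^{k,\alpha}$ has a solution lying in $C^{k,\alpha'}$ for every $\alpha'<\alpha$. We give a short, self-contained proof that uses no singular integrals and no boundary Cauchy integrals. It also removes the loss: the solution lies in $C^{k,\alpha}$, in every degree and for all $0<\alpha\le1$.

## 1. Introduction

Throughout, $k\ge0$ is an integer, $0<\alpha\le1$, and $\Omega=D_1\times\dots\times D_n$, where each $D_j\subset\mathbb C$ is a bounded domain with $C^{k+1,\alpha}$ boundary. Derivatives of continuous forms are taken in the sense of distributions.

The main theorem of Pan and Zhang is the following.

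**Theorem A** ([PZ1, Theorem 1.2]). *Let $0\le p\le n$ and $1\le q\le n$, and let $f\in C^{k,\alpha}_{(p,q)}(\Omega)$ be $\bar\partial$-closed. Then $\bar\partial u=f$ has a solution such that, for every $0<\alpha'<\alpha$,*
$$\|u\|_{k,\alpha'}\le C(\Omega,k,\alpha,\alpha')\,\|f\|_{k,\alpha}.$$

We prove a stronger statement under the same hypotheses.

**Theorem 1.** *Let $0\le p\le n$ and $1\le q\le n$. There is a linear operator $U:C_{(p,q)}(\overline\Omega)\to C_{(p,q-1)}(\overline\Omega)$ such that $\bar\partial Uf=f$ whenever $\bar\partial f=0$, and*
$$\|Uf\|_{k,\alpha}\le C(\Omega,k,\alpha)\,\|f\|_{k,\alpha}\qquad\text{for all }f\in C^{k,\alpha}_{(p,q)}(\Omega).$$

Theorem A follows with $u=Uf$, since $C^{k,\alpha}\subset C^{k,\alpha'}$ continuously. The Stein–Kerzman type examples in [PZ1, §5] show that no gain in the Hölder exponent is possible.

### Previous results

Pan and Zhang use the solution operator of Nijenhuis and Woolf [NW], which is built from solid and boundary Cauchy integrals. Their proof starts from the one-variable $C^{k,\alpha}$ theory of both integrals. It then estimates a principal value integral with parameters by means of the Sokhotski–Plemelj formula, and treats $k=0$ by exhausting $\Omega$. The boundary integral does lose regularity in the parameters, by an example of Tumanov [T]. In [PZ2] they refine the result in log-Hölder spaces.

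For $0<\alpha<1$, estimates without loss have been given in these cases:

- $q=n$, in [PZ1];
- $n=2$, by Zhang [Z];
- $q=1$ on the polydisc, by Loo and Tumanov [LT];
- $q=1$ on general products, as stated in an earlier preprint of Loo [L].

These arguments also rest on the Hölder theory of Cauchy integrals.

Yao and Zhang [YZ] construct homotopy operators in all degrees that are bounded on the Sobolev spaces $H^{s,r}$, $1<r<\infty$. They allow Lipschitz planar factors and certain higher-dimensional factors, which we do not treat. Their result gives a second proof of Theorem A by Sobolev embedding. That route uses Rychkov's extension operator, the Fubini property of Sobolev spaces, and interpolation. They note that their operators do not satisfy optimal Hölder estimates.

### What is new

The proof below uses none of the results above. Its tools are reflection across a graph, partitions of unity, mollification, and the fact that convolution with an $L^1$ function preserves Hölder norms. To my knowledge, the estimate without loss on general products is also new when $2\le q\le n-1$, and when $\alpha=1$. It answers in every degree the question raised after Theorem 1.2 of [PZ1].

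The idea is to cut off the Cauchy kernel at distance $2^{-m}$ from its pole, *with the same $m$ in all variables*, and to telescope in $m$. Passing from $m$ to $m+1$ contributes a factor $O(2^{-m})$ in one variable and a factor $O(m)$ in each of the others. The estimate then reduces to $\sum m^{n-1}2^{-m}<\infty$.

Several ingredients have precedents. Multiplying one-variable homotopies goes back to [NW]. Extension operators were put into $\bar\partial$ formulas by Lieb and Range [LR], and are used on products in [YZ]. Lemma 2 is Hestenes' reflection [H], arranged to commute with derivatives as in the extension of differential forms (compare [HLZ]). Using the spare integrability of the Cauchy kernel in one variable to pay for the others appears, in different forms, in [FP] and [LT].

### Conventions

We write
$$\|g\|_{k,\alpha}=\sum_{|\gamma|\le k}\Big(\|\partial^\gamma g\|_\infty+\sup_{z\ne z'}\frac{|\partial^\gamma g(z)-\partial^\gamma g(z')|}{|z-z'|^\alpha}\Big),$$
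and for forms we sum over the coefficients. Any two points of $\Omega$ are joined in $\Omega$ by a path of length comparable to their distance. Hence this norm is equivalent to that of [PZ1], which has Hölder quotients only for $|\gamma|=k$. Functions of finite norm extend continuously to $\overline\Omega$, together with their derivatives up to order $k$. A form is *smooth* if all derivatives of its coefficients extend continuously to $\overline\Omega$.

An estimate written with the unadorned symbol $\|\cdot\|$ is asserted **for both norms** $\|\cdot\|_\infty$ and $\|\cdot\|_{k,\alpha}$, or for both corresponding operator norms. Constants $C$ depend only on $\Omega,k,\alpha$.

## 2. Extension by reflection

We need an extension operator for which the extension of a derivative is again a sum of derivatives, up to a term of order zero. Let $D$ be one of the factors, $z=x+iy$ its variable, and $\Omega'$ the product of the other factors.

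**Lemma 2.** *There are linear operators $E,F^1,F^2,G$ from $C(\overline D)$ to continuous functions on $\mathbb C$ supported in a fixed disc, such that $Eg=g$ on $\overline D$ and*
$$E(\partial_{\bar z}g)=\partial_x(F^1g)+\partial_y(F^2g)+Gg\qquad\text{for }g\in C^1(\overline D).\tag{1}$$
*With the other variables as parameters, all four operators are bounded in both norms from functions on $D\times\Omega'$ to functions on $\mathbb C\times\Omega'$.*

*Proof.* After a rigid motion, a given boundary point has a neighbourhood
$$V=\{|x|<a,\ |y-\phi(x)|<a\},\qquad \phi\in C^{k+1,\alpha}[-a,a],$$
in which $D$ is given by $y>\phi(x)$. Use $x$ and $t=y-\phi(x)$ as coordinates on $V$. This change of coordinates preserves the classes $C^0$, $C^1$ and $C^{k,\alpha}$, with equivalent norms.

Put $\lambda_l=-1/l$ and solve the Vandermonde system
$$\sum_{l=1}^{k+3}c_l\lambda_l^\mu=1,\qquad \mu=0,\dots,k+2.$$
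Define $Pg=Qg=g$ for $t\ge0$, and for $t<0$ set
$$Pg(x,t)=\sum_l c_l\lambda_l\,g(x,\lambda_lt),\qquad Qg(x,t)=\sum_l c_l\,g(x,\lambda_lt).$$
If $g$ is of class $C^s$ with $0\le s\le k+1$, the derivatives of $Pg$ and $Qg$ up to order $s$ match across $t=0$. So $P$ and $Q$ preserve $C^s$. They are bounded in both norms, with parameters: on each side of $t=0$ they are finite combinations of linear substitutions, and two points on opposite sides can be compared through a point with $t=0$.

In terms of the Euclidean derivatives, the coordinate vector fields of $(x,t)$ are $X=\partial_x+\phi'(x)\partial_y$ and $\partial_y$. On $C^1$ functions the definitions give
$$PX=XP,\qquad P\partial_y=\partial_yQ.$$
Both $P$ and $\partial_y$ commute with multiplication by $\phi'(x)$. Since $2\partial_{\bar z}=X+(i-\phi')\partial_y$, we get
$$2P(\partial_{\bar z}g)=XPg+(i-\phi')\partial_yQg=\partial_x(Pg)+\partial_y\big(\phi'Pg+(i-\phi')Qg\big).$$
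As $\phi'\in C^{k,\alpha}$, this is an identity $P\partial_{\bar z}=\partial_xF^1+\partial_yF^2$ on $V$, with $F^1,F^2$ bounded in both norms. Undoing the rigid motion only replaces $F^1,F^2$ by constant linear combinations of them. On the open set $D$ itself the same identity holds with $Pg=g$, $F^1g=g/2$ and $F^2g=ig/2$.

Cover $\overline D$ by finitely many of these open sets $V_\nu$, with operators $P_\nu,F^1_\nu,F^2_\nu$. Choose $\chi_\nu\in C_c^\infty(V_\nu)$ with $\sum\chi_\nu=1$ on $\overline D$. By the product rule, the lemma holds with
$$E=\sum_\nu\chi_\nu P_\nu,\qquad F^1=\sum_\nu\chi_\nu F^1_\nu,\qquad F^2=\sum_\nu\chi_\nu F^2_\nu,$$
$$G=-\sum_\nu\big((\partial_x\chi_\nu)F^1_\nu+(\partial_y\chi_\nu)F^2_\nu\big).\qquad\square$$

We write $E_j,F^1_j,F^2_j,G_j$ for these operators acting in the variable $z_j$.

## 3. The truncated Cauchy kernel

Let $h$ be one of $E_jg$, $F_j^1g$, $F_j^2g$, $G_jg$. For $\kappa\in C^\infty(\mathbb C)$, define the convolution in the $j$-th variable by
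$$(\kappa*_jh)(z)=\int_{\mathbb C}\kappa(w)\,h(z_1,\dots,z_j-w,\dots,z_n)\,dA(w),\qquad z\in\overline\Omega.$$
Only $w$ in a fixed disc $B$ centred at $0$ contribute. The integral is a superposition of translates of $h$, so the triangle inequality and Lemma 2 give
$$\|\kappa*_jh\|\le C\,\|\kappa\|_{L^1(B)}\,\|g\|.\tag{2}$$

Fix $\theta\in C^\infty(\mathbb C)$ with $\theta=0$ for $|w|\le\frac12$ and $\theta=1$ for $|w|\ge1$. Put
$$\kappa_0=0,\qquad \kappa_m(w)=\frac{\theta(2^mw)}{\pi w}\quad(m\ge1).$$
Then $|\kappa_m|\le C|w|^{-1}$ and $|\nabla\kappa_m|\le C|w|^{-2}$, and $\kappa_m$ vanishes for $|w|\le2^{-m-1}$. For $m\ge1$ the difference $\kappa_{m+1}-\kappa_m$ vanishes for $|w|\ge2^{-m}$. Integration in polar coordinates gives, for all $m\ge0$,
$$\|\kappa_{m+1}-\kappa_m\|_{L^1(B)}\le C2^{-m},\qquad \|\kappa_m\|_{L^1(B)}+\|\nabla\kappa_m\|_{L^1(B)}\le Cm.\tag{3}$$

For $m\ge1$ the function $\delta_m=\partial_{\bar w}\kappa_m$ is an approximate identity. It is supported in $|w|\le2^{-m}$, it is bounded by $C4^m$, and by Green's formula
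$$\int\delta_m\,dA=\frac1{2i}\oint_{|w|=1}\frac{dw}{\pi w}=1.$$
Since $E_jg$ is $\alpha$-Hölder and equals $g$ on $\overline\Omega$, it follows that
$$\|g-\delta_m*_jE_jg\|_\infty\le C2^{-m\alpha}\|g\|_{k,\alpha}.\tag{4}$$

Let $\iota_j$ be contraction with $\partial/\partial\bar z_j$. With scalar operators acting on forms coefficientwise, define
$$H_{j,m}f=\kappa_m*_jE_j(\iota_jf).$$
This operator preserves smooth forms, because derivatives in $z_j$ fall on $\kappa_m$ and derivatives in the other variables commute with $E_j$. On smooth forms we may therefore define
$$A_{j,m}=\mathrm{id}-\bar\partial H_{j,m}-H_{j,m}\bar\partial.\tag{5}$$
Then $A_{j,0}=\mathrm{id}$, and $A_{j,m}$ commutes with $\bar\partial$ because $\bar\partial^2=0$.

**Lemma 3.** *For $f=g\,dz_I\wedge d\bar z_J$ with $g$ smooth, $A_{j,m}f=\tilde g\,dz_I\wedge d\bar z_J$, where*
$$\tilde g=\begin{cases}g-(\partial_{\bar w}\kappa_m)*_jE_jg,& j\in J,\\[3pt] g-(\partial_x\kappa_m)*_jF^1_jg-(\partial_y\kappa_m)*_jF^2_jg-\kappa_m*_jG_jg,& j\notin J.\end{cases}\tag{6}$$
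*This formula contains no derivative of $g$, and we use it to define $A_{j,m}$ on all continuous forms. Then*
$$\|A_{j,m}\|\le C(m+1),\qquad \|H_{j,m+1}-H_{j,m}\|\le C2^{-m}.\tag{7}$$

*Proof.* Write $Kg=\kappa_m*_jE_jg$, and let $e_l$ be left exterior multiplication by $d\bar z_l$. Thus $\bar\partial=\sum_l e_l\partial_{\bar z_l}$ and $H_{j,m}=K\iota_j$. For $l\ne j$, the operator $K$ commutes with $\partial_{\bar z_l}$ and $e_l\iota_j+\iota_je_l=0$. So these terms cancel, and
$$\bar\partial H_{j,m}+H_{j,m}\bar\partial=(\partial_{\bar z_j}K)\,e_j\iota_j+(K\partial_{\bar z_j})\,\iota_je_j.$$
If $j\in J$, then $e_j\iota_jf=f$ and $\iota_je_jf=0$, which gives the first line of (6). If $j\notin J$, then $e_j\iota_jf=0$ and $\iota_je_jf=f$. In that case insert (1) into $K\partial_{\bar z_j}g$ and move the derivatives onto $\kappa_m$, which gives the second line. The bounds (7) follow from (2) and (3). $\square$

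## 4. Proof of Theorem 1

**Step 1: the operator and its estimate.** On continuous forms of any degree, set
$$U_m=\sum_{j=1}^nA_{1,m}\cdots A_{j-1,m}\,\big(H_{j,m+1}-H_{j,m}\big)\,A_{j+1,m+1}\cdots A_{n,m+1},\qquad U=\sum_{m=0}^\infty U_m.$$
By (7),
$$\|U_m\|\le C(m+2)^{n-1}2^{-m}.$$
The series therefore converges in both operator norms. So $U$ is bounded on $C(\overline\Omega)$ and on $C^{k,\alpha}(\Omega)$, and it maps $(p,q)$-forms to $(p,q-1)$-forms.

**Step 2: the homotopy formula for smooth forms.** Let $\Pi_m=A_{1,m}\cdots A_{n,m}$, so that $\Pi_0=\mathrm{id}$. Changing one factor at a time, we have on smooth forms
$$\begin{aligned}\Pi_m-\Pi_{m+1}&=\sum_{j=1}^nA_{1,m}\cdots A_{j-1,m}\,\big(A_{j,m}-A_{j,m+1}\big)\,A_{j+1,m+1}\cdots A_{n,m+1}\\&=\bar\partial U_m+U_m\bar\partial.\end{aligned}\tag{8}$$
The second equality uses (5) and the fact that every $A_{l,m}$ commutes with $\bar\partial$.

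Let $f$ be a smooth $(p,q)$-form with $q\ge1$. We claim that $\Pi_mf\to0$ uniformly. It suffices to treat $f=g\,dz_I\wedge d\bar z_J$. Pick $j\in J$. By (6), each factor of $\Pi_m$ changes only the coefficient of this monomial. Apply (7) in the Hölder norm to the factors to the right of $A_{j,m}$, then (4) to $A_{j,m}$, and then (7) in the sup norm to the factors on its left. This gives
$$\|\Pi_mf\|_\infty\le C(m+1)^{n-1}2^{-m\alpha}\|f\|_{k,\alpha}\longrightarrow0.$$
Summing (8) over $m$ now yields, in the sense of distributions,
$$f=\bar\partial Uf+U\bar\partial f.\tag{9}$$

**Step 3: closed continuous forms.** Let $f\in C_{(p,q)}(\overline\Omega)$ with $q\ge1$ and $\bar\partial f=0$. We approximate $f$ by Friedrichs' device of shifting inward and mollifying.

Each point of $\overline\Omega$ has an open neighbourhood $N$ for which there is a closed polydisc $\Gamma\subset\mathbb C^n$ with
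$$(\overline N\cap\overline\Omega)+\varepsilon\Gamma\subset\Omega\qquad\text{for all small }\varepsilon>0.$$
Indeed, in each factor take a small disc about the inward unit normal at a boundary point, or any disc at an interior point.

Cover $\overline\Omega$ by finitely many such sets $N_\nu$. Choose $\psi_\nu\in C_c^\infty(N_\nu)$ with $\sum\psi_\nu=1$ near $\overline\Omega$, and smooth functions $\rho_\nu$ supported in $\Gamma_\nu$ with integral $1$. Put
$$f_{\nu,\varepsilon}(z)=\int f(z+\varepsilon\zeta)\,\rho_\nu(\zeta)\,dV(\zeta),\qquad f_\varepsilon=\sum_\nu\psi_\nu f_{\nu,\varepsilon}.$$
Each $f_{\nu,\varepsilon}$ is smooth and $\bar\partial$-closed near $\overline{N_\nu}\cap\overline\Omega$, and tends to $f$ uniformly on that set as $\varepsilon\to0$. So $f_\varepsilon$ is smooth and $f_\varepsilon\to f$ uniformly on $\overline\Omega$. Since $\sum\bar\partial\psi_\nu=0$ on $\overline\Omega$, we also have
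$$\bar\partial f_\varepsilon=\sum_\nu\bar\partial\psi_\nu\wedge(f_{\nu,\varepsilon}-f)\longrightarrow0\quad\text{uniformly on }\overline\Omega.$$

Apply (9) to $f_\varepsilon$ and let $\varepsilon\to0$. As $U$ is bounded in the sup norm, we obtain $f=\bar\partial Uf$. If $f\in C^{k,\alpha}$ with $k\ge1$, then $Uf\in C^1$ and the equation holds classically. This proves Theorem 1, and with it Theorem A. $\blacksquare$

## 5. Smooth data

The construction also recovers [PZ1, Corollary 1.3], again without loss.

**Corollary 4.** *If every $D_j$ has $C^\infty$ boundary, a single operator $U$ satisfies Theorem 1 for all $k$ and $\alpha$. In particular, $Uf$ is smooth on $\overline\Omega$ whenever $f$ is.*

*Proof.* The construction depends on $k$ only through the numbers $c_l,\lambda_l$, and it does not depend on $\alpha$. Seeley [S] showed that for $\lambda_l=-2^l$, $l\ge0$, there are real numbers $c_l$ with $\sum_l|c_l||\lambda_l|^\mu<\infty$ and $\sum_lc_l\lambda_l^\mu=1$ for every integer $\mu\ge0$.

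Use these numbers in Lemma 2, and apply the reflections in $V_\nu$ to $\eta_\nu g$ extended by zero, where $\eta_\nu\in C_c^\infty(V_\nu)$ equals $1$ on $\operatorname{supp}\chi_\nu$. The resulting operators are bounded in every $C^{k,\alpha}$ norm. Moreover,
$$P_\nu(\eta_\nu\partial_{\bar z}g)=P_\nu\partial_{\bar z}(\eta_\nu g)-P_\nu(g\,\partial_{\bar z}\eta_\nu),$$
so (1) still holds once the last term, multiplied by $\chi_\nu$, is included in $G$. The rest of the proof is unchanged. $\square$
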